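\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amssymb, latexsym, theorem}
\usepackage[T1]{fontenc}

\theoremstyle{change}
{\theorembodyfont{\itshape} \newtheorem{thm}{Theorem.}[section]}
{\theorembodyfont{\itshape} \newtheorem{lem}[thm]{Lemma.}}
{\theorembodyfont{\itshape} \newtheorem{defi}[thm]{Definition.}}
{\theorembodyfont{\itshape} \newtheorem{rem}[thm]{Remark.}}
{\theorembodyfont{\itshape} \newtheorem{prop}[thm]{Proposition.}}
{\theorembodyfont{\itshape} \newtheorem{cor}[thm]{Corollary.}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Fbar}{{\overline{\FF}}}
\newcommand{\rhobar}{{\overline{\rho}}}
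\newcommand{\rbar}{{\overline{r}}}
\newcommand{\Ft}{{\widetilde{F}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hspace*{.5cm} \hfill $\Box$}

\title{On Hilbert Modular Forms and the Growth of Coefficient Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hecke eigenforms with a small coefficient field are known to become rare
when the weight is fixed and the level grows.
This article treats growing weight.
Over every totally real field $F \neq \QQ$, the proportion of Hilbert eigenforms
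of parallel weight~$k$ with rational eigenvalues is shown to be
$O(k^{-[F:\QQ]/4})$, uniformly in the level.
A power saving is also obtained for every coefficient field that does not contain
the Galois closure of~$F$, and for every degree that is not a multiple of the exponent
of its Galois group.
The proof compares the Serre weights at a prime of size about $\sqrt{k}$ with the
action of Frobenius on tame inertia characters.
The case $F=\QQ$ remains open.
\end{abstract}

\section{Introduction}

The growth problem for coefficient fields asks whether, in a large space of modular forms,
the eigenforms whose Hecke eigenvalues generate a field of bounded degree
make up a vanishing proportion.

Let $F$ be a totally real field of degree~$d$.
For an even integer $k \ge 2$ and a nonzero ideal $\fn$ of~$\cO_F$, let $\cB_k(\fn)$
be a basis of eigenforms of the space of Hilbert cusp forms of parallel weight~$k$,
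level~$\Gamma_0(\fn)$ and trivial character.
The eigenvalues of $f \in \cB_k(\fn)$ generate a number field~$\QQ_f$.
With $\psi(\fn) = \#\PP^1(\cO_F/\fn)$, the trace formula (see~\cite{Shz}) gives
\begin{equation}\label{eqdim}
 \#\cB_k(\fn) = \kappa_F\, \psi(\fn) (k-1)^d + O_F(\psi(\fn))
\end{equation}
with a constant $\kappa_F>0$.
The problem thus has a {\em level direction} and a {\em weight direction}.

In the level direction the answer is known.
For $F=\QQ$, fixed~$k$ and levels prime to a fixed prime, Serre proved that the proportion
of~$f$ with $[\QQ_f:\QQ] \le r$ tends to zero (\cite{Se}, \S 6).
Shin and Templier extended this to other groups~\cite{ST}, and Binder proved it
for all~$F$ and all sequences of levels~\cite{Bi}.
Quantitative results can be found in \cite{BPR} and~\cite{SZ}.
The underlying fact is that an eigenvalue of a given Hecke operator
can take only finitely many values of degree at most~$r$ when $k$ is fixed,
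whereas the eigenvalues are equidistributed for a measure without atoms.

In the weight direction this argument fails, because the number of possible values
grows exponentially with~$k$ and the number of eigenforms only polynomially.
Maeda's conjecture~\cite{HM} and its generalisations (see \cite{DPT}, \cite{BDDMM})
predict that the number of Galois orbits stays bounded.
To our knowledge, however, it has not been shown over any field~$F$ that
the eigenforms with $\QQ_f=\QQ$ have density zero as $k \to \infty$.
We prove this for all $F \neq \QQ$, with a power saving that is uniform in the level.

Let $\Ft$ be the Galois closure of~$F$ over~$\QQ$ and put $\Gamma=\Gal(\Ft/\QQ)$.
For $\gamma \in \Gamma$, let $c(\gamma)$ be the number of cycles of~$\gamma$ on the
$d$ embeddings of~$F$. Let $c_F$ be the minimum of the $c(\gamma)$ and $e_F$
the exponent of~$\Gamma$.
If $d>1$, then $c_F \le d/2$, since by Jordan's theorem some element of~$\Gamma$
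has no fixed point. If $d$ is prime or $\Gamma=S_d$, then $c_F=1$.

\begin{thm}\label{thm:main}
Let $F$ be a totally real field of degree $d>1$.
The following bounds hold for all even $k \ge 2$ and all~$\fn$.
\begin{enumerate}[(a)]
\item The number of $f \in \cB_k(\fn)$ with $\QQ_f=\QQ$ is
$O_F\big(\psi(\fn)\, k^{(d+c_F)/2}\big)$, and hence $O_F\big(\psi(\fn)\, k^{3d/4}\big)$.
\item Let $E \subset \CC$ be a number field that does not contain~$\Ft$.
The number of $f \in \cB_k(\fn)$ with $\QQ_f \subseteq E$ is
$O_{F,E}\big(\psi(\fn)\, k^{d-1/2}\big)$.
\item Let $r \ge 1$. The number of $f \in \cB_k(\fn)$ such that $[\QQ_f:\QQ]$ is at most~$r$
and not divisible by~$e_F$ is $O_F\big(r\, \psi(\fn)\, k^{d-1/2}\big)$.
\end{enumerate}
\end{thm}

Because of the uniformity in~$\fn$, the two directions can be combined.

\begin{cor}\label{cor:main}
Let $F \neq \QQ$ be totally real and $1 \le r < e_F$.
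The proportion of $f \in \cB_k(\fn)$ with $[\QQ_f:\QQ] \le r$ tends to zero
as $k + \Nm\fn \to \infty$.
\end{cor}

For rational eigenforms this solves the growth problem over every totally real field
other than~$\QQ$. If $\Gamma=S_d$, it solves it in all degrees below $\mathrm{lcm}(1,\dots,d)$.
We do not solve the whole problem: we prove nothing for $F=\QQ$, and
nothing for coefficient fields containing~$\Ft$ (see Remark~\ref{rem:limits}).

It is a familiar principle that inertia constrains the coefficient field.
Brumer~\cite{Br} and Dieulefait and Wiese (\cite{DW}, Section~4) use the ramification at a prime
dividing the level to force a real cyclotomic field into~$\QQ_f$.
Our forms may have level one, so we apply the principle to the mod~$p$
representation at the places above~$p$.
If $p$ does not split completely in~$F$, then most characters of tame inertia cannot
occur in a representation with values in $\GL_2(\FF_p)$.
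On the other hand, once $k$ is as large as~$p^2$, no Serre weight takes more than
a bounded multiple of its share of the weight~$k$ coefficient system.
Hence most eigenforms have a residue field larger than~$\FF_p$ (Theorem~\ref{thm:residual}).

The passage from high weight to weight two through Serre weights goes back to
Ash and Stevens~\cite{AS}. The asymptotic behaviour of the multiplicities of Serre weights
for fixed~$p$ was determined by Rozensztajn~\cite{Ro}; we need a bound that is uniform in~$p$
and prove it in Section~\ref{sec:sl}.
The link between Serre weights and inertia is due to Gee and Kisin~\cite{GK}
and to Gee, Liu and Savitt~\cite{GLS}.

\subsection*{Notation}

From now on $d>1$. The letter $p$ denotes a prime $p \ge 5$ that is unramified in~$F$,
and $\iota: \CC \to \Qbar_p$ is an isomorphism of fields, which we often suppress.
For a place $v \mid p$ of~$F$ we write $t_v$ for its residue degree and $I_v$ for its inertia group.
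A bar over a $p$-adic representation of a compact group denotes the reduction of a stable lattice.

Hilbert modular forms are understood adelically.
An eigenform is an eigenvector of the operators~$T_w$ for all primes $w$ not dividing the level.
The eigenvalues $a_w(f)$ are normalised in the classical way, so that they are algebraic integers and the
central Hecke operator $S_w$ acts on $f \in \cB_k(\fn)$ by $(\Nm w)^{k-2}$.
The automorphisms of~$\CC$ permute the systems of eigenvalues occurring in $\cB_k(\fn)$
and preserve their multiplicities (see~\cite{Sh}).
None of our counts depends on the choice of the basis.

\section{Symmetric powers in characteristic~$p$}\label{sec:sl}

This section contains the representation theory that we need.
Let $q=p^t$ and $H=\SL_2(\FF_q)$. We compute in the Grothendieck ring of finite dimensional
representations of~$H$ over~$\Fbar_p$, and write $x \le y$ if $y-x$ is the class of a representation.
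Such inequalities may be multiplied by classes of representations.
The $i$-th Frobenius twist of~$x$ is denoted by~$x^{(i)}$; it depends only on $i$ modulo~$t$.

Let $L_n$ be the class of the $n$-th symmetric power of the standard representation, and $L_{-1}=0$.
The irreducible representations of~$H$ are the $q$ products
$$ L(n_0,\dots,n_{t-1}) = \prod_{i=0}^{t-1} L_{n_i-1}^{(i)}, \qquad 1 \le n_i \le p.$$
So, with $A=L_0+\dots+L_{p-1}$, the class $\Sigma=\prod_{i=0}^{t-1} A^{(i)}$ contains
every irreducible representation exactly once.
Let $N \subset H$ be the group of upper unipotent matrices and let $R$ be the class of
$\Ind_N^H 1$, which is the permutation representation on $\FF_q^2 \setminus \{0\}$.

\begin{lem}\label{lem:R}
\begin{enumerate}[(a)]
\item For every class~$x$ we have $xR=\dim(x) R$.
\item We have $\Sigma \le R \le 2^t\, \Sigma$.
\end{enumerate}
\end{lem}

\pf
(a) For a representation~$W$ we have $W \otimes \Ind_N^H 1 \cong \Ind_N^H (W|_N)$, and all
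constituents of $W|_N$ are trivial because $N$ is a $p$-group.

(b) Every irreducible representation has a nonzero $N$-fixed vector, which gives the first inequality.
For the second, filter the group algebra of the additive group $\FF_q^2$ over~$\Fbar_p$ by the powers
of its augmentation ideal. The associated graded algebra is the symmetric algebra of
$\FF_q^2 \otimes_{\FF_p} \Fbar_p$ modulo the $p$-th powers of the elements of degree one.
It is therefore the tensor product of the $t$ Frobenius twists of $\Fbar_p[X,Y]/(X^p,Y^p)$.
For $n \le p-1$, the part of degree~$n$ of this last algebra has class~$L_n$, and so has the part
of degree $2p-2-n$, which is its dual. Hence $R+1 \le \prod_i 2A^{(i)}$.
\qed

\begin{lem}\label{lem:sym}
For all $n \ge 0$ we have
$\prod_{i=0}^{t-1} L_n^{(i)} \le 16^t \big(1+\lfloor n/p^2 \rfloor\big)^t R$.
\end{lem}

\pf
For $a \ge 0$ and $0 \le b \le p-1$, comparing characters on the diagonal torus of the algebraic
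group $\SL_2$ gives
\begin{equation}\label{eqdigit}
 L_{ap+b} = L_b\, L_a^{(1)} + L_{p-2-b}\, L_{a-1}^{(1)}.
\end{equation}
Applying this twice, we write $L_n$ as a sum of at most four classes $L_x L_y^{(1)} L_z^{(2)}$
with $0 \le x,y \le p-1$ and $0 \le z \le n/p^2$.
The product in the lemma is thus a sum of at most $4^t$ terms
$\prod_i (L_{x_i} L_{y_i} L_{z_i})^{(i)}$, with the same bounds on the indices.

By the Clebsch--Gordan formula and Equation~\ref{eqdigit},
$$ L_x L_y \le \sum_{j=0}^{2p-2} L_j
 = A + \sum_{b=0}^{p-2} \big(L_b L_1^{(1)} + L_{p-2-b}\big) \le \big(2+L_1^{(1)}\big) A.$$
So each term is at most $u\Sigma$, where $u$ is the class of a representation of dimension at most
$4^t(1+\lfloor n/p^2 \rfloor)^t$. By Lemma~\ref{lem:R} we have $u\Sigma \le uR=\dim(u)R$.
\qed
\medskip

For a pair $\chi=(\chi_1,\chi_2)$ of characters $\FF_q^\times \to \Qbar_p^\times$, let $I(\chi)$ be
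the representation of $\GL_2(\FF_q)$ induced from the corresponding character of the Borel subgroup.
It has dimension $q+1$, and it is irreducible if $\chi_1 \neq \chi_2$.
For a character $\zeta$ of~$\FF_q^\times$ we put
$J(\zeta)=\bigoplus_{\chi_1\chi_2=\zeta} I(\chi)$.

\begin{lem}\label{lem:ps}
\begin{enumerate}[(a)]
\item Every irreducible representation of $\GL_2(\FF_q)$ over~$\Fbar_p$ with central character
$\overline{\zeta}$ is a constituent of $\overline{J(\zeta)}$.
\item The length of $\overline{J(\zeta)}$ is at most $2^{t+1}q$.
\item A given irreducible representation of~$H$ is a constituent of $\overline{I(\chi)}|_H$
for at most $2^{t+1}$ pairs~$\chi$ with $\chi_1\chi_2=\zeta$.
\end{enumerate}
\end{lem}

\pf
The restriction of an irreducible representation to the Borel subgroup has a one-dimensional quotient,
so (a) follows from Frobenius reciprocity.

The restriction $I(\chi)|_H$ is induced from the character $\chi_1/\chi_2$ of the Borel subgroup of~$H$.
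Each character arises in this way from at most two pairs with product~$\zeta$, and
$R$ is the sum of the classes induced from all characters.
The class of $\overline{J(\zeta)}|_H$ is therefore at most $2R \le 2^{t+1}\Sigma$.
This proves (b) and~(c).
\qed

\section{On the tame inertia of modular Galois representations}\label{sec:inertia}

Let $K/\QQ_p$ be the unramified extension of degree~$t$, with inertia group~$I_K$.
If $\rbar: \Gal(\overline{K}/K) \to \GL_2(\Fbar_p)$ is continuous, the semisimplification
of $\rbar|_{I_K}$ is a sum of two tame characters. We denote their quotient by~$\eta(\rbar)$.
It is well defined up to inversion, and it does not change when $\rbar$ is twisted or dualised.

We say that $r: \Gal(\overline{K}/K) \to \GL_2(\Qbar_p)$ is
{\em potentially Barsotti--Tate of type~$\chi$} if it is potentially crystalline,
has Hodge--Tate weights $\{0,1\}$ at every embedding, and its Weil--Deligne representation
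restricts to $\chi_1 \oplus \chi_2$ on~$I_K$ via local class field theory.
Passing from~$r$ to a suitable Tate twist of its dual replaces $\chi$ by~$\chi^{-1}$ and preserves
$\eta(\rbar)$, while $I(\chi)$ and $I(\chi^{-1})$ have isomorphic restrictions to~$H$.
For this reason the usual sign conventions play no role below.

Let $\omega: I_K \to \Fbar_p^\times$ be the fundamental character of order $q^2-1$ attached to an
embedding of $\FF_{q^2}$ that extends the embedding of~$\FF_q$ used to define~$L_1$.

\begin{thm}[Gee, Kisin; Gee, Liu, Savitt]\label{thm:gk}
Let $\chi_1 \neq \chi_2$ and let $r$ be potentially Barsotti--Tate of type~$\chi$.
Then $\overline{I(\chi)}|_H$ has a constituent $L(n_0,\dots,n_{t-1})$ such that
$$ \eta(\rbar) = \xi^{\,\sum_{i=0}^{t-1} \epsilon_i n_i p^i}$$
for some signs $\epsilon_i = \pm 1$ and some $\xi \in \{\omega^{q+1}, \omega^{q-1}\}$.
\end{thm}

\pf
The potentially Barsotti--Tate lifting ring of~$\rbar$ of type~$\chi$ is nonzero.
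By \cite{GK}, Theorem~A, some constituent of $\overline{I(\chi)}$ is a predicted Serre weight of~$\rbar$.
By the main local theorem of~\cite{GLS}, the predicted weights are those of \cite{BDJ}, Section~3.
The formula is obtained by dividing the two inertial characters in the definition given there.
One has $\xi=\omega^{q+1}$ if $\rbar$ is reducible and $\xi=\omega^{q-1}$ otherwise.
\qed

\begin{defi}
Let $b \ge 1$. A tame character $\eta$ is called {\em $b$-symmetric} if
$\eta^{p^b} \in \{\eta,\eta^{-1}\}$.
We denote by $X(\zeta,b)$ the set of pairs~$\chi$ with $\chi_1\chi_2=\zeta$ such that
either $\chi_1=\chi_2$, or there is a potentially Barsotti--Tate representation~$r$ of type~$\chi$
for which $\eta(\rbar)$ is $b$-symmetric.
\end{defi}

There are $q-1$ pairs with product~$\zeta$. The next proposition shows that for $b<t$ and
large~$p$ only a small part of them lies in $X(\zeta,b)$.

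\begin{prop}\label{prop:types}
We have $\#X(\zeta,b) \le 14 \cdot 4^t\, p^b$.
\end{prop}

\pf
A $b$-symmetric character has order dividing $p^b-1$ or $p^b+1$.
As tame inertia is procyclic, there are at most $2p^b$ such characters.

For fixed signs~$\epsilon_i$, the map $(n_i) \mapsto \sum \epsilon_i n_i p^i$ is injective on
$\{1,\dots,p\}^t$, as one sees by looking at the first index where two tuples differ.
Its image lies in an interval of $q$ consecutive integers.
Since $\omega^{q+1}$ and $\omega^{q-1}$ have orders $q-1$ and $q+1$, a given character~$\eta$
satisfies the formula of Theorem~\ref{thm:gk} for at most $(2+1)\, 2^t$ tuples~$(n_i)$.
By Lemma~\ref{lem:ps}(c), each tuple belongs to at most $2^{t+1}$ pairs~$\chi$.
Hence $X(\zeta,b)$ contains at most $12 \cdot 4^t p^b$ pairs with $\chi_1 \neq \chi_2$.
It contains at most two with $\chi_1=\chi_2$.
\qed
\medskip

We now turn to global representations.

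\begin{thm}[Carayol, Taylor, Skinner and others]\label{thm:galois}
Let $g$ be a cuspidal Hilbert eigenform of parallel weight at least~$2$, of any level and character,
with eigenvalues $a_w$ and $s_w$ for $T_w$ and~$S_w$.
\begin{enumerate}[(a)]
\item There is a continuous representation $\rho_g: \Gal(\overline{F}/F) \to \GL_2(\Qbar_p)$
such that, for almost all~$w$, it is unramified at~$w$ and $\rho_g(\Frob_w)$ has
characteristic polynomial $X^2 - a_w X + s_w \Nm w$.
\item Suppose that $g$ has weight~$2$ and that the component at $v \mid p$ of its automorphic
representation contains $I(\chi)$ or its dual as a representation of $\GL_2(\cO_{F_v})$,
where $\chi_1 \neq \chi_2$.
Then the restriction of $\rho_g$ to the decomposition group at~$v$ is potentially
Barsotti--Tate of type $\chi$ or~$\chi^{-1}$.
\end{enumerate}
\end{thm}

\pf
For (a) see \cite{C} and~\cite{T}.
In (b) the local component is a principal series whose two characters restrict on the units to
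$\chi_1,\chi_2$ or to their inverses. The assertion is then local-global compatibility at~$v$,
which is \cite{Sk}, Theorem~1.
\qed

\begin{lem}\label{lem:symmetric}
Let $f \in \cB_k(\fn)$ and let $a$ be the residue degree of the prime of~$\QQ_f$ determined by~$\iota$.
For $v \mid p$, let $\eta_v$ be the character attached to the restriction of $\rhobar_f$
to the decomposition group at~$v$. Then $\eta_v$ is $\gcd(a,t_v)$-symmetric.
\end{lem}

\pf
Let $\tau \in I_v$ map to a topological generator of tame inertia.
By Chebotarev's density theorem, all characteristic polynomials of~$\rhobar_f$ have coefficients
in~$\FF_{p^a}$. So the $p^a$-th power map permutes the two eigenvalues of $\rhobar_f(\tau)$.
So does the $p^{t_v}$-th power map, since a Frobenius element at~$v$ acts on tame inertia by this power.
Finally, the $p$-th power map is an automorphism of the group of tame characters, and the
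integers~$j$ such that its $j$-th iterate preserves $\{\eta_v,\eta_v^{-1}\}$ form a subgroup of~$\ZZ$.
\qed

\section{Cohomology of quaternionic quotients}\label{sec:coh}

Here we realise the eigenforms in cohomology groups to which Section~\ref{sec:sl} can be applied.
Let $s \in \{0,1\}$ have the same parity as~$d$. Let $B$ be a quaternion algebra over~$F$
that is split at all finite places and at exactly $s$ real places. It is a division algebra, as $d>1$.
We identify the group of its finite ideles with $\GL_2(\widehat{F})$.
Let $D$ be a point if $s=0$, and $D=\CC \setminus \RR$ if $s=1$.

Write $\fn=\fn'\fn''$, where $\fn'$ is prime to~$p$ and $\fn''$ divides a power of~$p$.
Let $U \subseteq \GL_2(\widehat{\cO}_F)$ be the group of matrices that are trivial modulo~$3$ and
upper triangular modulo~$\fn'$. Its component at~$p$ is $U_p=\GL_2(\cO_F \otimes \ZZ_p)$. Put
$$ Y = B^\times \backslash \big(D \times \GL_2(\widehat{F})/U\big), \qquad Z = F^\times \cap U.$$
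The elements of~$Z$ are units congruent to~$1$ modulo~$3$, so they have norm~$1$.

The group $B^\times/Z$ acts freely on $D \times \GL_2(\widehat{F})/U$.
Indeed, a noncentral element~$\delta$ with a fixed point would be a unit in a CM quadratic extension
of~$F$, congruent to~$1$ modulo~$3$. Then $\delta/\overline{\delta}$ would be a root of unity
congruent to~$1$ modulo~$3$, hence equal to~$1$, which is absurd.
So $Y$ is a finite set if $s=0$ and a finite union of compact Riemann surfaces if $s=1$.
It is a covering of degree at most $\psi(\fn')$ of the space obtained for $\fn'=\cO_F$.
It therefore has a cell decomposition with at most
$$ h = M \psi(\fn')$$
cells, where $M$ depends only on~$F$.

By a {\em coefficient module} we mean a finite dimensional continuous representation~$V$ of~$U_p$
over $\Qbar_p$ or~$\Fbar_p$ on which $Z$ acts trivially. It defines a local system on~$Y$, and
\begin{equation}\label{eqcells}
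 \dim H^i(Y,V) \le h \dim V.
\end{equation}
The operators $T_w$ and $S_w$ for $w \nmid 3p\fn$ act on these groups,
compatibly with long exact sequences.
We shall use the coefficient module
$$ V_k = W \otimes \bigotimes_{\tau: F \to \Qbar_p} \Sym^{k-2}\big(\Qbar_p^2\big),$$
where $U_p$ acts on the factor indexed by~$\tau$ through~$\tau$, and
$W$ is the permutation representation on $\PP^1(\cO_F/\fn'')$.
A scalar~$z$ acts on~$V_k$ by $\Nm(z)^{k-2}$.

\begin{thm}[Jacquet, Langlands; Matsushima, Shimura]\label{thm:jl}
\begin{enumerate}[(a)]
\item The space spanned by $\cB_k(\fn)$ embeds into $H^s(Y,V_k)$, compatibly with $\iota$ and
the Hecke operators.
\item Let $V$ be a coefficient module over~$\Qbar_p$ that factors through $\GL_2(\cO_F/p)$.
Every system of eigenvalues in $H^s(Y,V)$ belongs to an automorphic representation~$\pi$
of~$B^\times$ with $\Hom_{U_p}(V^\vee,\pi_p) \neq 0$, which either is one-dimensional or
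corresponds to a cuspidal Hilbert eigenform of parallel weight~$2$.
\end{enumerate}
\end{thm}

\pf
This is the Jacquet--Langlands correspondence~\cite{JL}, together with the Eichler--Shimura
isomorphism when $s=1$; see~\cite{H} for an account. In~(a), the factor~$W$ accounts for the
level~$\fn''$ by Shapiro's lemma.
\qed
\medskip

Let $\Theta$ be a set of systems of eigenvalues with values in~$\Fbar_p$.
We denote by $H^i(Y,V)_\Theta$ the sum of the generalised eigenspaces for the systems
that lie in~$\Theta$ (if $V$ is over~$\Fbar_p$) or reduce to an element of~$\Theta$
(if $V$ is over~$\Qbar_p$). The Euler characteristic
$$ \eu_\Theta(V) = \sum_i (-1)^{i-s} \dim H^i(Y,V)_\Theta$$
is additive in short exact sequences and is at most $\dim H^s(Y,V)_\Theta$.

\begin{lem}\label{lem:euler}
\begin{enumerate}[(a)]
\item If $V$ is a coefficient module over~$\Qbar_p$, then
$\dim H^s(Y,V)_\Theta \le \dim H^s(Y,\overline{V})_\Theta$ and
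$\eu_\Theta(V)=\eu_\Theta(\overline{V})$.
\item If $\sigma$ is an irreducible coefficient module over~$\Fbar_p$, then
$\dim H^s(Y,\sigma)_\Theta \le \eu_\Theta(\sigma)+2h$.
\end{enumerate}
\end{lem}

\pf
(a) Choose a stable lattice $\Lambda$ over the ring of integers of a sufficiently large finite
extension of~$\QQ_p$, with uniformiser~$\varpi$. Both claims follow on localising the exact sequences
$$ 0 \to H^i(Y,\Lambda)/\varpi \to H^i(Y,\Lambda/\varpi) \to H^{i+1}(Y,\Lambda)[\varpi] \to 0$$
at the maximal ideals of the Hecke algebra given by~$\Theta$.

(b) There is nothing to prove for $s=0$. Let $s=1$.
The representation~$\sigma$ factors through $\GL_2(\cO_F/p)$, as the kernel of reduction is a normal
pro-$p$ subgroup of~$U_p$. By strong approximation, the monodromy of each component of~$Y$
contains the image of $\SL_2(\cO_F/p)$. The invariants of this normal subgroup in~$\sigma$ vanish unless
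$\sigma$ is one-dimensional. As $Y$ has at most $h$ components, $\dim H^0(Y,\sigma) \le h$.
Poincar\'e duality gives the same bound for~$H^2$.
\qed

\section{Counting eigenforms with a small residue field}

The following estimate is the core of the article.
For $f \in \cB_k(\fn)$, let $a_\iota(f)$ be the residue degree of the prime of~$\QQ_f$ determined by~$\iota$.

\begin{thm}\label{thm:residual}
There is a constant~$C$, depending only on~$F$, with the following property.
Let $p \ge 5$ be unramified in~$F$, let $\gamma \in \Gamma$ be a Frobenius element at~$p$,
let $m$ be its order and let $b \mid m$. Then for all $\iota$, $k$ and~$\fn$,
$$ \#\{ f \in \cB_k(\fn) \,:\, \gcd(a_\iota(f),m)=b \}
 \le C\, \psi(\fn) \Big(1+\frac{k}{p^2}\Big)^d p^{\,d+c(\gamma^b)}.$$
\end{thm}

\pf
Denote the left hand side by~$\nu$, and let $\Theta$ be the set of reductions of the systems of
eigenvalues of the forms counted by~$\nu$.
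The residue degrees~$t_v$ are the cycle lengths of~$\gamma$, so they divide~$m$.
Put $b_v=\gcd(b,t_v)$. Then $\sum_{v \mid p} b_v=c(\gamma^b)$, and $\gcd(a_\iota(f),t_v)=b_v$
for every form~$f$ counted by~$\nu$.

Let $\zeta=\prod_v \zeta_v$ be the Teichm\"uller lift of the character $z \mapsto \Nm(z)^{k-2}$
of $(\cO_F/p)^\times$. It is trivial on~$Z$, so every representation of $\GL_2(\cO_F/p)$ with central character
$\zeta$ or $\overline{\zeta}$ is a coefficient module.
Below, $\sigma$ runs through the irreducible representations of $\GL_2(\cO_F/p)$ over~$\Fbar_p$
with central character~$\overline{\zeta}$.

We first pass from weight~$k$ to the~$\sigma$.
The module $\overline{V}_k$ is a tensor product over the places $v \mid p$, and all its constituents
are among the~$\sigma$. The semisimplification of the factor at~$v$, restricted to $\SL_2(\cO_F/v)$, has class
$x_v \prod_i L_{k-2}^{(i)}$, where $x_v$ comes from~$W$ and $\prod_v \dim x_v=\psi(\fn'')$.
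By Lemmas \ref{lem:sym} and~\ref{lem:R}, no irreducible representation occurs in this class more than
$32^{t_v}(1+k/p^2)^{t_v} \dim x_v$ times.
Theorem~\ref{thm:jl}(a), Lemma~\ref{lem:euler}(a) and the long exact sequences
of a composition series of~$\overline{V}_k$ now give
\begin{equation}\label{eqone}
 \nu \le \dim H^s(Y,\overline{V}_k)_\Theta
 \le 32^d\, \psi(\fn'') \Big(1+\frac{k}{p^2}\Big)^d \sum_\sigma \dim H^s(Y,\sigma)_\Theta.
\end{equation}

Next we pass from the~$\sigma$ to weight~$2$.
Let $J=\bigotimes_v J(\zeta_v)$. It is the direct sum of the representations
$I(\chi)=\bigotimes_v I(\chi_v)$, where $\chi=(\chi_v)_v$ and $\chi_v$ runs through the pairs
with product~$\zeta_v$. Let $\mu_\sigma$ be the multiplicity of~$\sigma$ in~$\overline{J}$.
By Lemma~\ref{lem:ps}, we have $\mu_\sigma \ge 1$ and $\sum_\sigma \mu_\sigma \le 4^d p^d$.
Using both parts of Lemma~\ref{lem:euler}, we obtain
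\begin{equation}\label{eqtwo}
\begin{split}
 \sum_\sigma \dim H^s(Y,\sigma)_\Theta
 &\le \sum_\sigma \mu_\sigma \big(\eu_\Theta(\sigma)+2h\big)
 \le \eu_\Theta(J) + 2h\, 4^d p^d\\
 &\le \sum_\chi \dim H^s(Y,I(\chi))_\Theta + 2h\, 4^d p^d.
\end{split}
\end{equation}

We claim that $H^s(Y,I(\chi))_\Theta \neq 0$ implies $\chi_v \in X(\zeta_v,b_v)$ for all $v \mid p$.
Fix~$v$. If the two characters of the pair~$\chi_v$ are equal, this holds by definition.
Otherwise, choose a system of eigenvalues in $H^s(Y,I(\chi))_\Theta$ and let $\pi$ be
as in Theorem~\ref{thm:jl}(b).
Then $\pi_v$ contains the irreducible representation $I(\chi_v)^\vee$.
So $\pi$ is not one-dimensional, and it corresponds to a cuspidal eigenform~$g$ of weight~$2$.
The eigenvalues of~$g$ are congruent to those of some~$f$ counted by~$\nu$, whence
$\rhobar_g$ and $\rhobar_f$ have the same characteristic polynomials.
By Lemma~\ref{lem:symmetric}, the character attached to $\rhobar_g$ at~$v$ is $b_v$-symmetric.
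By Theorem~\ref{thm:galois}(b), either $\rho_g$ or a Tate twist of its dual is potentially Barsotti--Tate
of type~$\chi_v$ at~$v$. This proves the claim.

By Proposition~\ref{prop:types}, the number of~$\chi$ that contribute to
Inequality~\ref{eqtwo} is therefore at most
$$ \prod_{v \mid p} 14 \cdot 4^{t_v} p^{b_v} \le 56^d\, p^{c(\gamma^b)}.$$
By Inequality~\ref{eqcells}, each of them contributes at most
$h \prod_v (p^{t_v}+1) \le h\, 2^d p^d$. Hence
$$ \sum_\sigma \dim H^s(Y,\sigma)_\Theta
 \le (112^d + 2 \cdot 4^d)\, M \psi(\fn')\, p^{\,d+c(\gamma^b)}.$$
As $\psi(\fn')\psi(\fn'')=\psi(\fn)$, the theorem follows from Inequality~\ref{eqone}.
\qed

\begin{rem}
If $b \neq m$, then $\gamma^b \neq 1$ and so $c(\gamma^b) \le d-1$.
For $k \ge p^2$, the theorem thus says that $a_\iota(f)$ is a multiple of the order of Frobenius at~$p$
for all but $O_F(\psi(\fn)k^d/p)$ eigenforms.
For instance, over a real quadratic field and at an inert prime~$p$, all but a proportion
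$O_F(1/p)$ of the eigenforms of large weight have even residue degree.
No hypothesis on the images of the residual representations is needed.
\end{rem}

\section{Application to coefficient fields}

It remains to choose the prime~$p$.
By Chebotarev's density theorem, given a finite Galois extension of~$\QQ$ and an element of its Galois group,
for every large enough~$k$ there is an unramified prime $p \ge 5$ with
$\sqrt{k} \le p \le 2\sqrt{k}$ that has this element as a Frobenius element.
For such a prime, the bound of Theorem~\ref{thm:residual} is
\begin{equation}\label{eqfinal}
 O_F\big(\psi(\fn)\, k^{(d+c(\gamma^b))/2}\big).
\end{equation}
The prime $p$ is allowed to divide~$\fn$, so its choice does not depend on the level.
\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
For bounded~$k$ all three statements follow from Equation~\ref{eqdim}, so we may assume that $k$ is large.

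(a) Choose $\gamma \in \Gamma$ with $c(\gamma)=c_F$, and a prime~$p$ as above with Frobenius element~$\gamma$.
If $\QQ_f=\QQ$, then $a_\iota(f)=1$. Now apply~(\ref{eqfinal}) with $b=1$.

(b) Let $L \subset \CC$ be a finite Galois extension of~$\QQ$ containing $E$ and~$\Ft$.
Since $E$ does not contain~$\Ft$, there is $\phi \in \Gal(L/E)$ whose restriction $\gamma$
to~$\Ft$ is nontrivial. Choose $p$ as above for $L$ and~$\phi$, and choose $\iota$ so that it induces
a prime of~$L$ with Frobenius element~$\phi$. Then $\iota(E) \subset \QQ_p$, so that
$a_\iota(f)=1$ whenever $\QQ_f \subseteq E$.
The claim follows from~(\ref{eqfinal}) with $b=1$, because $c(\gamma) \le d-1$.

(c) If $e_F$ does not divide $[\QQ_f:\QQ]$, then some prime power $m$ exactly dividing~$e_F$ does not
divide $[\QQ_f:\QQ]$. It suffices to treat each of these finitely many~$m$ separately.
The group~$\Gamma$ has an element~$\gamma$ of order~$m$. Choose $p$ as above with Frobenius
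element~$\gamma$, and fix any~$\iota$.

Suppose that $m \nmid [\QQ_f:\QQ]$. The degree of~$\QQ_f$ is a sum of multiples of the residue degrees of
the primes above~$p$, so one of these residue degrees is not divisible by~$m$.
Consequently, the system of eigenvalues of~$f$ is Galois conjugate to that of a form
$f' \in \cB_k(\fn)$ for which $b=\gcd(a_\iota(f'),m)$ is a proper divisor of~$m$.
For such~$b$ we have $c(\gamma^b) \le d-1$. Summing~(\ref{eqfinal}) over~$b$, we find that there are
$O_F(\psi(\fn) k^{d-1/2})$ forms~$f'$.
A system of eigenvalues of degree at most~$r$ has at most $r$ conjugates, and they all have the same
multiplicity in $\cB_k(\fn)$. This gives the stated bound.
\qed
\medskip

For the corollary we need the known result in the level direction.

\begin{thm}[Binder]\label{thm:binder}
For fixed $F$, $k$ and~$r$, the proportion of $f \in \cB_k(\fn)$ with $[\QQ_f:\QQ] \le r$
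tends to zero as $\Nm\fn \to \infty$.
\end{thm}

\pf
This is the main theorem of~\cite{Bi}, for the trivial character.
\qed
\medskip

\noindent{\bf Proof of Corollary~\ref{cor:main}.}
As $r<e_F$, no degree at most~$r$ is divisible by~$e_F$.
Let $\varepsilon>0$. By Theorem~\ref{thm:main}(c) and Equation~\ref{eqdim}, there is $k_0$
such that the proportion is less than~$\varepsilon$ for all $k \ge k_0$ and all~$\fn$.
For each of the finitely many $k<k_0$, Theorem~\ref{thm:binder} shows that it is less
than~$\varepsilon$ for all but finitely many~$\fn$.
\qed

\begin{rem}\label{rem:limits}
If $\QQ_f$ contains~$\Ft$, then $a_\iota(f)$ is automatically a multiple of the order of Frobenius,
for every $p$ and~$\iota$. Theorem~\ref{thm:residual} then gives no saving.
The condition on~$E$ in Theorem~\ref{thm:main}(b) is therefore the exact limit of the method.
This is also the reason why the method says nothing about $F=\QQ$.
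\end{rem}

\end{document}
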